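\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Z{{\bf Z}}
\def\G{\Gamma}

\begin{document}

\title{Uniform Growth of Polycyclic Groups by Reduction Modulo Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that a polycyclic by finite group has either polynomial or uniform exponential growth.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Milnor, \cite{M}, and Wolf, \cite{W}, a finitely generated solvable group grows polynomially if it is nilpotent by finite, and exponentially if it is not. In the second case the growth rate stays away from 1 as the generating set varies. This was proved by Alperin, \cite{A}, for polycyclic by finite groups, and independently by Osin, \cite{O1}, for all finitely generated solvable groups.

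Alperin's proof uses an embedding in $GL_m(\Z)$, the Lie-Kolchin-Mal'cev Theorem, Kronecker's Theorem, and Wolf's eigenvalue criterion for virtual nilpotence. The simplest proof known to us is that of Breuillard, \cite{B}, who reports that J. S. Wilson also knew the approach. It plays ping-pong on an affine line, after a reduction due to Groves, \cite{G}. For polycyclic groups the reduction uses Hall's nilpotence criterion, Mal'cev's Theorem, and a construction of affine representations of metabelian groups. Kronecker's Theorem is then needed to start the ping-pong.

The proof given here uses none of these results. Induction on the Hirsch length leads to a nilpotent group acting on a lattice, irreducibly over the rationals. After passing to finite index, the action is trivial modulo 3. Some short commutator in the given generators acts by a central matrix $A\ne I$. Then $(A-I)/3$ is a nonsingular integer matrix, so $A$ has an eigenvalue of absolute value at least 2, and this produces the growth.

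Apart from the definitions and first properties of polycyclic and nilpotent groups, we quote only Wolf's result, \cite{W}, that a finitely generated nilpotent by finite group has polynomial growth. The proof is complete at the end of Section 4. Section 5 adds a short deduction of Osin's theorem.

\section{Exponential Growth}

Generating sets are finite and closed under inverses. For a generating set $S$ of $\G$, let $|g|$ be the word length of $g$, and let $\beta_n(S,\G)$ be the number of elements of length at most $n$. Put
$$\beta(S,\G)=\lim_{n\to\infty}\beta_n(S,\G)^{1/n},\qquad \beta(\G)=\inf_S\beta(S,\G).$$
Uniform exponential growth means that $\beta(\G)>1$. The two lemmas of this section are standard.

\begin{lemma}[{\it cf.} \cite{SW}]\label{pass}
A finitely generated group $\G$ has uniform exponential growth if one of its quotients, or one of its subgroups of finite index, does.
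\end{lemma}

\begin{proof}
Balls map onto balls in a quotient, which settles the first case. Let $H$ have index $d$, and let $S$ generate $\G$. The graph of right cosets of $H$ is connected and has $d$ vertices. So there are coset representatives of length at most $d-1$, with $1$ representing $H$. The Schreier generators $usw^{-1}$ of $H$, where $u,w$ are representatives and $s\in S$, have length at most $2d-1$. Hence $\beta(H)\le\beta(S,\G)^{2d-1}$.
\end{proof}

An abelian normal subgroup $V$ of $\G$ will be written additively, as a module on which $\G$ acts by conjugation.

\begin{lemma}[{\it cf.} \cite{M}]\label{count}
Let $v\in V$, and let $t\in\G$ act on $V$ by $A$. If $f(A)v\ne0$ for every nonzero polynomial $f$ with coefficients in $\{0,\pm1\}$, then $\beta(S,\G)\ge2^{1/(|t|+|v|)}$.
\end{lemma}

\begin{proof}
For $e_0,\dots,e_{n-1}\in\{0,1\}$ we have
$$(v^{e_0}t)(v^{e_1}t)\cdots(v^{e_{n-1}}t)=\Big(\sum_{i<n}e_iA^iv\Big)\,t^n.$$
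By hypothesis these $2^n$ elements are distinct. Each has length at most $n(|t|+|v|)$.
\end{proof}

\section{Abelian By Nilpotent}

Write $[x,y]=x^{-1}y^{-1}xy$. Given a generating set $S$ of $\G$, put
$$S_1=S,\qquad S_{k+1}=\{[x,s]\ |\ x\in S_k,\ s\in S\}.$$
Since $|[x,s]|\le2|x|+2$, the elements of $S_{k+1}$ have length at most $4^k$.

\begin{lemma}\label{comm}
Let $N$ be normal in $\G$. Then $\G/N$ is nilpotent of class at most $k$ iff $S_{k+1}\subseteq N$.
\end{lemma}

\begin{proof}
The condition is clearly necessary, and it is sufficient when $k=0$. If $k\ge1$ and $S_{k+1}\subseteq N$, then $S_k$ maps into the center of $\G/N$. By induction, $\G/N$ modulo its center has class at most $k-1$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
Let $\G$ be finitely generated and not nilpotent, with a normal subgroup $V\cong\Z^r$ such that
\begin{itemize}
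\item[(a)] $\G/V$ is nilpotent of class at most $c$;
\item[(b)] $\G$ acts trivially on $V/3V$;
\item[(c)] every nonzero subgroup of $V$ which is normal in $\G$ has rank $r$.
\end{itemize}
Then $\beta(\G)\ge2^{1/L}$, where $L=4^{c+1}$.
\end{proposition}

\begin{proof}
Fix a generating set $S$. By Lemma \ref{comm}, the set $S_{c+1}$ lies in $V$ and contains an element $v\ne0$.

Let $K\supseteq V$ be the kernel of the action of $\G$ on $V$. Then $K\ne\G$, for otherwise $V$ would be central and $\G$ nilpotent. So $K$ contains $S_{c+1}$ but not $S_1$. Choose $k\le c$ such that $K$ contains $S_{k+1}$ but not $S_k$, and take $t\in S_k\setminus K$. The matrix $A$ of $t$ on $V$ is not the identity. It commutes with the action of $\G$, because $[t,s]\in K$ for all $s\in S$.

It follows that for each $f\in\Z[x]$ the kernel of $f(A)$ is normal in $\G$. By (c) this kernel has rank $0$ or $r$, so
\begin{equation}\label{schur}
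f(A)\ \text{is either injective or zero.}
\end{equation}

By (b), $A=I+3B$ for an integer matrix $B$. Since $A-I\ne0$, (\ref{schur}) shows that $B$ is injective. Thus $\det B$ is a nonzero integer, and $B$ has a complex eigenvalue $\mu$ with $|\mu|\ge1$. Then $\lambda=1+3\mu$ is an eigenvalue of $A$ with $|\lambda|\ge2$.

Now let $f\ne0$ have degree $m$ and coefficients in $\{0,\pm1\}$. Then
$$|f(\lambda)|\ge|\lambda|^m-(1+|\lambda|+\cdots+|\lambda|^{m-1})\ge1.$$
Hence $f(A)\ne0$, and (\ref{schur}) gives $f(A)v\ne0$. As $|t|+|v|\le L$, Lemma \ref{count} yields $\beta(S,\G)\ge2^{1/L}$.
\end{proof}

\section{Polycyclic}

Subgroups and quotients of polycyclic by finite groups are polycyclic by finite, and so are finitely generated. The Hirsch length, which counts the infinite factors in a series with cyclic or finite factors, is additive in extensions and unchanged on passing to finite index. See \cite[Chapter 1]{S}.

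We also recall why an infinite polycyclic group has a normal subgroup $\Z^r$ with $r\ge1$. Let $D$ be the last infinite term of the derived series. Since $[D,D]$ is finite, each of the finitely many generators of $D$ has a centralizer of finite index in $D$. So the center $C$ of $D$ is an infinite finitely generated abelian group, and $mC$ is the required subgroup for a suitable integer $m$.

\begin{theorem}[Alperin's Polycyclic Alternative]\label{poly}
A polycyclic by finite group $\G$ either is nilpotent by finite, and so has polynomial growth, or has uniform exponential growth.
\end{theorem}

\begin{proof}
We use induction on the Hirsch length. Suppose that $\G$ is not nilpotent by finite; in particular it is infinite. Consider the pairs $(H,V)$ in which $H$ has finite index in $\G$ and $V\cong\Z^r$ is normal in $H$, with $r\ge1$. Such pairs exist, as we have just seen. Choose one with $r$ least.

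The group $H/V$ has smaller Hirsch length than $\G$. If it has uniform exponential growth, then so does $\G$, by Lemma \ref{pass}. By induction we may therefore assume that $H$ has a subgroup $H_1\supseteq V$ of finite index with $H_1/V$ nilpotent.

Let $H_2$ be the kernel of the action of $H_1$ on the finite group $V/3V$. It contains $V$. It has finite index in $\G$, and so is not nilpotent. The pair $(H_2,V)$ satisfies (a) and (b) of Proposition \ref{key} by construction, and (c) by the minimality of $r$. Thus $H_2$ has uniform exponential growth, and by Lemma \ref{pass} so does $\G$.
\end{proof}

\section{Solvable}

The same commutators handle the solvable groups which are not polycyclic.

\begin{theorem}[Osin]\label{solv}
A finitely generated solvable by finite group $\G$ either is nilpotent by finite or has uniform exponential growth.
\end{theorem}

\begin{proof}
By Lemma \ref{pass} and Theorem \ref{poly} we may assume that $\G$ is solvable and not polycyclic; we show that $\beta(\G)>1$. Let $V$ be the first factor of the derived series which is not finitely generated. Passing to a quotient, we may assume that $V$ is an abelian normal subgroup of $\G$, with $\G/V$ polycyclic. By the same two results we may further assume that $\G/V$ is nilpotent, say of class $c$.

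Suppose that $\beta(S,\G)<2^{1/L}$ for some $S$, where $L=4^{c+1}$. List the elements of $S_c,S_{c-1},\dots,S_1$, in that order, as $t_1,\dots,t_n$, and put $N_i=\langle V,t_1,\dots,t_i\rangle$. Each $N_i$ is normal in $\G$, since for $s\in S$ the commutator $[t_j,s]$ lies in $V$ or occurs earlier in the list than $t_j$.

Fix $v\in S_{c+1}\subseteq V$. By Lemma \ref{count}, $f(t_i)v=0$ for some nonzero polynomial $f$ whose highest and lowest coefficients are $\pm1$. So finitely many of the elements $t_i^jv$, say those with $j\in J_i$, span all of them, $j\in\Z$. Hence
$$\Z[N_i]v=\sum_{j\in J_i}\Z[N_{i-1}]\,t_i^jv=\sum_{j\in J_i}t_i^j\,\Z[N_{i-1}]v.$$
Starting from $\Z[N_0]v=\Z v$, we find that $\Z[\G]v=\Z[N_n]v$ is a finitely generated abelian group. Therefore the normal closure $W$ of the finite set $S_{c+1}$ is finitely generated. By Lemma \ref{comm}, $\G/W$ is a finitely generated nilpotent group, so its subgroup $V/W$ is finitely generated too. Then $V$ is finitely generated, a contradiction.
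\end{proof}

\section*{Concluding Remarks}

Theorems \ref{poly} and \ref{solv} are due to Alperin and Osin, and several of the ingredients above are also borrowed. The count in Lemma \ref{count} is Milnor's, and its use with an eigenvalue of absolute value at least 2 is as in \cite{A}. Iterated commutators of bounded length appear in \cite{A} and \cite{O2}. The case treated in Section 5 is contained, with a longer proof, in \cite[Proposition 3.2]{O2}, where the kernel need not be abelian.

Our induction plays the part of the passage to a just non virtually nilpotent quotient in \cite{B}. The action of a central element of the nilpotent quotient is also used there, following Groves. The conclusion of \cite{B} is sharper than ours: in a suitable subgroup of finite index, every ball of radius 3 contains two generators of a free semigroup.

Statement (\ref{schur}) is Schur's Lemma. The passage to level 3 is the classical device of Minkowski, \cite{Mi}, for removing torsion from $GL_r(\Z)$. What we believe to be new is their combination in Proposition \ref{key}, which produces a large eigenvalue at a word of bounded length with no triangularization and no algebraic number theory.

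\end{document}
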